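\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\diver}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}

\title[Nonnegative scalar curvature at infinity]
{The classification of $3$-manifolds with nonnegative scalar curvature at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^3,g)$ be complete and orientable, with nonnegative scalar curvature outside a compact set. We prove that a compact part of $M$ can be replaced by balls and solid tori so that the result carries a complete metric of positive scalar curvature. Together with the recent classification in the everywhere positive case, this determines all such $M$. In particular, if $M$ is open and irreducible, then it is $\R^3$ or the interior of a compact manifold bounded by tori. The proof adapts Dong's $\sigma$-inverse mean curvature flow and its two monotone quantities to a negative weight $\sigma$.
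\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M^3,g)$ be a smooth, connected, orientable, noncompact Riemannian manifold without boundary, with scalar curvature $R$. We say that $g$ has \emph{nonnegative scalar curvature at infinity} if
\begin{align}\label{eq:hyp}
g \text{ is complete and } R\geq 0 \text{ outside a compact set.}
\end{align}
A surface satisfying (\ref{eq:hyp}) is the interior of a compact surface \cite{Hub57}. In dimension three, Yau \cite[Problem 27]{Yau82} asked which manifolds carry complete metrics with $R>0$. We study the form of this question that concerns only the ends.

\begin{prob}\label{prob}
Which open $3$-manifolds admit a metric satisfying (\ref{eq:hyp})? Is every irreducible one the interior of a compact manifold?
\end{prob}

When the curvature condition holds everywhere, much is known. The first obstructions are due to Schoen--Yau \cite{SY82} and Gromov--Lawson \cite{GL83}. The uniformly positive case was settled in \cite{Gro23,Wan22}, following \cite{CWY10,BBM11}. Wang \cite{Wan24} excluded the Whitehead manifold. Chodosh--Lai--Xu \cite{CLX25} treated contractible manifolds and handlebodies of bounded geometry by inverse mean curvature flow, and You--Zhang \cite{YZ26} removed the bound on the geometry. A complete answer to Yau's question was given very recently in \cite{Cla26}: the orientable examples are the possibly infinite connected sums of
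\begin{align}\label{eq:standard}
\text{spherical space forms},\quad S^2\times S^1,\quad \R^3,\quad S^1\times\R^2 .
\end{align}
We call the manifolds (\ref{eq:standard}) \emph{standard}.

Less is known under (\ref{eq:hyp}). Lott \cite{Lot26} pointed out that the handlebody obstruction of \cite{CLX25} depends only on the end, and gave another sufficient condition for it. The arguments of \cite{Wan24}, on the other hand, use minimal discs that cross the compact part of $M$, where (\ref{eq:hyp}) gives no information. To our knowledge, both parts of Problem \ref{prob} have remained open. We answer them as follows.

\begin{thm}\label{thm-main}
For a connected, orientable, open $3$-manifold $M$, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ has a complete metric with $R\geq0$ outside a compact set.
\item[(ii)] $M$ has a complete metric with $R>0$ outside a compact set.
\item[(iii)] $M$ is a possibly infinite connected sum in which one summand is the interior of a compact manifold whose boundary components, if any, are spheres or tori, and all other summands are standard.
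\end{itemize}
\end{thm}

\begin{cor}\label{cor-tame}
An irreducible $M$ admits a metric satisfying \eqref{eq:hyp} if and only if it is $\R^3$ or the interior of a compact manifold bounded by tori.
\end{cor}

There is no assumption on the fundamental group, the number of ends, or the geometry at infinity. We deduce Theorem \ref{thm-main} from \cite{Cla26} and the following capping theorem, whose proof is independent of \cite{Cla26}.

\begin{thm}\label{thm-cap}
Suppose that $(M,g)$ satisfies \eqref{eq:hyp}. Then every compact set lies in a compact connected domain $\Omega$, bounded by spheres and tori, with the following property. Each component $U$ of $\overline{M\setminus\Omega}$ is noncompact, and balls and solid tori can be attached along $\partial U$ so that the resulting manifold $\widehat U$ has a complete metric with $R>0$ everywhere, conformal to $g$ outside a compact set.
\end{thm}

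In the irreducible case we also control the mean curvature $H$ of the boundary in the given metric.

\begin{thm}\label{thm-tori}
Suppose that $(M,g)$ satisfies \eqref{eq:hyp}, and that $M$ is irreducible and not diffeomorphic to $\R^3$. Then $M$ has an exhaustion by compact domains $\Omega_i$ bounded by tori with $\int_{\partial\Omega_i}H^2\to0$.
\end{thm}

\begin{rmk}
The conformal factor in Theorem \ref{thm-cap} cannot be omitted. By the positive mass theorem, a Schwarzschild end of negative mass has no isometric capping with $R\geq0$.
\end{rmk}

\begin{rmk}
The results apply to complete orientable manifolds with $R\geq0$ and compact boundary, with no boundary condition: fill in the boundary by handlebodies and extend the metric arbitrarily.
\end{rmk}

Our starting point is the $\sigma$-inverse mean curvature flow of Dong \cite{Don26a,Don26b}, which moves a surface with speed $1/(H-\sigma(\nu,\nu))$. Dong shifts the Willmore energy by the same term, controls area and shifted energy separately, and obtains Penrose inequalities for weights $\sigma\geq0$. We take $\sigma=-hg$ with $h\geq0$:
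\begin{align}\label{eq:flow}
\frac{\partial F}{\partial t}=\frac{\nu}{H+h}.
\end{align}
With this sign the flow is a case of the one studied by Moore \cite{Moo14}. Our $h$ is a barrier of the kind used for $\mu$-bubbles \cite{Gro23}. It vanishes within distance $L$ of the initial surface and then grows, so as to keep the flow in a compact set. The shift now produces errors in Geroch's formula \cite{Ger73,HI01}, but a weighted area bounds them by $O(L^{-2})$ on any fixed time interval.

We work with an elliptic regularization of (\ref{eq:flow}). If no spheres occur, it yields tori of small Willmore energy, and such tori can be filled conformally with positive scalar curvature. Spheres require two changes. To get their energy strictly below the filling threshold $16\pi$, we pass to a conformal metric of small capacity and drop the source term of the equation. To stop them from offsetting the other components in the Gauss--Bonnet term, we slow the flow down on them by a degree argument.

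The use of Geroch's formula to bound genus comes from \cite{CLX25}, and the integration over level sets follows Stern \cite{Ste22}. The equation without source term is close to the spacetime harmonic equation of \cite{HKK22,HKKZ22}. The threshold $16\pi$ appears in Herzlich's positive mass theorem with boundary \cite{Her97}.

Section \ref{section-preliminary} constructs the regularized solutions and the fillings. Section \ref{section-monotone} contains the monotonicity formulas and the proofs of the theorems.

\section{Preliminaries}\label{section-preliminary}

\subsection{Connected sums}
Connected sums are oriented and are taken along countable connected graphs, with the attaching balls locally finite in each summand. The gluing spheres then form a locally finite family. We use the following statement.

\begin{thm}[\cite{Cla26}]\label{thm-class}
A connected, orientable, open $3$-manifold with a complete metric of positive scalar curvature is a connected sum of standard manifolds.
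\end{thm}

\subsection{The weight and classical solutions}\label{subsection-weight}
Let $(E^3,g)$ be complete, connected, orientable and noncompact, with nonempty compact boundary $\partial_-$ and $R\geq0$. Let $d$ be the distance to $\partial_-$.

Given $T>0$ and $L\geq1$, choose a compact connected smooth domain $X\supset\{d\leq 11L\}$ such that $E\setminus X$ has no bounded component. Put $\partial_+=\partial X\setminus\partial_-$. Choose $d_0\in(0,1)$ so that the distance $d_+$ to $\partial_+$ is smooth on $\{d_+\leq d_0\}\subset X$, and put $\Lambda=\max(1,T/d_0)$.

\begin{lem}\label{lem-h}
There is a smooth $h\geq0$ on $X$ with $h=0$ on $\{d\leq L\}$ and $h\geq\Lambda+|\Delta d_+|$ on $\{d_+\leq d_0\}$, such that $w:=h^2+L^{-2}$ satisfies
\begin{align}\label{eq:h}
|\nabla h|\leq\tfrac12w,\qquad |\nabla w|\leq hw .
\end{align}
\end{lem}

\begin{proof}
Take a smooth $r$ with $|r-d|\leq1$ and $|\nabla r|\leq2$. Let $\varrho$ be smooth, with $0\leq\varrho'\leq1$, equal to $0$ on $(-\infty,2L]$ and to a constant $\varrho_0<2\pi L$ on $[9L,\infty)$. Set $h=L^{-1}\tan(\varrho(r)/4L)$, and take $\varrho_0$ close enough to $2\pi L$.
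\end{proof}

For a classical solution $N_t$ of (\ref{eq:flow}), the evolution equations used in \cite{Don26b}, the Gauss equation and (\ref{eq:h}) give
\begin{align}
\frac{d}{dt}\int_{N_t}w&=\int_{N_t}\frac{Hw+\partial_\nu w}{H+h}\leq\int_{N_t}w,\label{eq:A}\\
\frac{d}{dt}\int_{N_t}(H+h)^2&\leq4\pi\chi(N_t)-\frac14\int_{N_t}H^2+2\int_{N_t}w.\label{eq:B}
\end{align}
These two formulas serve only as a guide. We prove integrated versions of them for the solutions defined next.

\subsection{Regularized solutions}
The level-set form of (\ref{eq:flow}) is
\[
\diver\Big(\frac{\nabla u}{|\nabla u|}\Big)=|\nabla u|-h.
\]
Fix a smooth concave $b:[0,\infty)\to[0,1]$ with $b(y)=2y$ for $y\leq\frac14$ and $b(y)=1$ for $y\geq1$. Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. For $\delta>0$, $0<\tau<\frac14$ and $\lambda\in\{0,1\}$, define
\[
a(q)=\delta q+b(q/\tau),\qquad
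\omega(q,x)=\zeta(q/\tau^2)\big(\tfrac{\lambda}{2}q-h(x)\big),\qquad
\Psi=\partial_q(q\omega).
\]
For a closed $1$-form $\beta$, write $q=|\beta|$ and $\nu=\beta^\sharp/q$. We consider
\begin{align}\label{eq:pde}
\diver\big(a(q)\nu\big)=a(q)\Psi(q,x).\tag*{$(*)$}
\end{align}
When $\beta=du$ and $\lambda=1$, this formally tends to the level-set equation as $\delta,\tau\to0$.

Constants implicit in $O(\cdot)$ may depend on $(X,g),h,L,T,\delta$, but not on $\tau$ or on the solution. We record the following properties.
\begin{itemize}
\item $\delta q\leq qa'\leq a\leq\delta q+1$ for all $q$, and $a\geq1$ for $q\geq\tau$.
\item For $q\geq\tau^2$ we have $\Psi=\lambda q-h$.
\item For $q\leq\tau^2$ we have $a=(\delta+2/\tau)q=O(\tau)$, and $\omega,\Psi,\nabla_x\omega$ are $O(1)$.
\item For $q<\tau^2/2$ we have $\omega=\Psi=0$, so local primitives of $\beta$ are harmonic there.
\end{itemize}
Thus \ref{eq:pde} is a uniformly elliptic equation with smooth coefficients for a local primitive. The \emph{leaves} of $\beta$ are those of the foliation $\ker\beta$ of $\{q>0\}\cap\operatorname{int}X$, and $H=\diver\nu$ is their mean curvature.

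\begin{defn}
A \emph{solution} is a pair $(\beta,u)$ such that
\begin{itemize}
\item[(i)] $\beta$ is a smooth closed $1$-form on $X$ satisfying \ref{eq:pde}, whose pullback to $\partial X$ vanishes;
\item[(ii)] $u$ is Lipschitz, with $u=0$ on $\partial_-$ and $u=T$ on $\partial_+$;
\item[(iii)] $du=m\beta$ a.e., where $m\geq1$ is a bounded Borel function that is constant on each leaf.
\end{itemize}
We write $N_t=\{u=t\}$. The factor $m$ slows down the motion of a leaf.
\end{defn}

\begin{lem}\label{lem-basic}
Let $(\beta,u)$ be a solution.
\begin{itemize}
\item[(i)] We have $0\leq u\leq T$. At boundary points with $q>0$, $\nu$ is the inward normal on $\partial_-$ and the outward normal on $\partial_+$.
\item[(ii)] For a.e.\ $t\in(0,T)$, $N_t$ is a smooth closed surface whose components are leaves. No nonempty union of them bounds a compact region in $X$. In particular, there are at most $n:=\dim H_2(X;\mathbb Z_2)$ components.
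\item[(iii)] If $Gq$ is integrable, then, summing over the components of $N_t$,
\begin{align}\label{eq:coarea}
\int_{\{q>0\}}Gq=\int_0^T\sum_{S\subset N_t}\frac1{m(S)}\int_SG\;dt.
\end{align}
\end{itemize}
\end{lem}

\begin{proof}
Since $\beta=du/m$, the function $u$ is a weak solution of a linear equation $\diver(k\nabla u)=\langle B,\nabla u\rangle$, where $k=a/(mq)$ lies between positive constants and $B$ is bounded. The weak maximum principle \cite[Theorem 8.1]{GT01} therefore holds on $X$ and its subdomains. Near a point with $q>0$, $u$ is a strictly increasing function of a local primitive of $\beta$. This gives (i). It also gives (ii), once we know that $u(Z)$ is a null set for $Z=\{q=0\}\cap\operatorname{int}X$.

For this we follow the proof of Sard's theorem, and show by induction on $\dim P$ that $u(Z\cap P)$ is null for every submanifold $P$. The case $\dim P=0$ is trivial. Consider the coefficient functions of $\beta$, restricted to $P$. The points of $Z\cap P$ at which they do not all vanish to infinite order lie in countably many hypersurfaces of $P$, where the induction hypothesis applies. Let $x$ be any other point of $Z\cap P$. The local Lipschitz constant of $u$ is everywhere at most $(\sup m)q$, so $|u(y)-u(x)|\leq C\operatorname{dist}(x,y)^4$ for nearby $y\in P$, locally uniformly in $x$. Hence these points also have null image.

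Statement (iii) is the coarea formula for $u$.
\end{proof}

We use the following estimate \cite[Chapter 4]{LU68}, \cite{Lie88}. Let $\diver\mathbf A(x,\nabla f)=B(x,\nabla f)$ be uniformly elliptic, with $|\mathbf A|+|\nabla_x\mathbf A|\leq C(1+|\nabla f|)$ and $|B|\leq C(1+|\nabla f|^2)$. Then a solution with smooth Dirichlet data has a global $C^{1,\alpha}$ bound in terms of the data and $\sup|f|$. For \ref{eq:pde}, Schauder theory gives all higher derivatives. The linearization has no zeroth order term, so it is invertible under Dirichlet conditions, and the comparison principle holds. Thus a $C^0$ bound suffices to solve \ref{eq:pde} by the continuity method, starting from zero data.

\begin{lem}\label{lem-exist1}
If $\lambda=1$, there is a solution with $m\equiv1$. It satisfies $q\leq\Lambda$ on $\partial_+$ and $q\leq\Lambda_-$ on $\partial_-$, where $\Lambda_-$ depends only on $T$ and on $g$ near $\partial_-$.
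\end{lem}

\begin{proof}
The maximum principle gives the $C^0$ bound, and hence existence. By Lemma \ref{lem-h}, $T-\Lambda d_+$ is a subsolution on $\{d_+\leq d_0\}$. Choose $d_1\in(0,1)$ with $d$ smooth on $\{d\leq d_1\}$. On this set $\Lambda_-d$ is a supersolution if $\Lambda_-\geq\max(1,T/d_1,\sup\Delta d)$. Comparison on the two collars gives the gradient bounds.
\end{proof}

\subsection{Slowing down the spheres}

\begin{lem}\label{lem-exist0}
Let $\lambda=0$, $A>0$ and $s>0$. There is a solution such that
\begin{itemize}
\item[(i)] $m=1+s$ on each spherical leaf $S$ with $\int_SH^2\leq10\pi$ and $|S|\leq A$;
\item[(ii)] $m=1$ on each leaf that is not a sphere with $\int_SH^2<12\pi$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: prescribing the periods.} Represent each $\xi\in H^1(X,\partial X;\R)$ by a closed form $\gamma_\xi$ supported in $\operatorname{int}X$ and depending linearly on $\xi$. We solve \ref{eq:pde} for $\beta_\xi=\gamma_\xi+df$ with $f=0$ on $\partial X$.

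Since $\lambda=0$, we have $|a\Psi|\leq Cq$. So $f$ satisfies a uniformly elliptic linear equation in nondivergence form, with bounded drift, no zeroth order term, and right side bounded by $C|\xi|$. Let $\rho$ be a smooth function on $X$ without critical points. Comparison with multiples of $e^{k\max\rho}-e^{k\rho}$, for large $k$, gives $|f|\leq C|\xi|$. Therefore $\beta_\xi$ exists, is unique, and depends continuously on $\xi$ in $C^\infty$.

\emph{Step 2: the correction.} Take continuous $\phi_1,\phi_2:[0,\infty)\to[0,1]$ with $\phi_1=1$ on $[0,10\pi]$, $\phi_1=0$ on $[12\pi,\infty)$, $\phi_2=1$ on $[0,A]$ and $\phi_2=0$ on $[2A,\infty)$. Let $O_\xi$ be the union of the spherical leaves of $\beta_\xi$. Set
\[
\phi_\xi=\phi_1\Big(\int_SH^2\Big)\,\phi_2(|S|)\ \text{ on each spherical leaf }S,\qquad \phi_\xi=0\ \text{ off }O_\xi.
\]
A spherical leaf has a neighborhood $S\times I$ on which $\beta_\xi$ is the differential of the second coordinate. So $O_\xi$ is open and $\phi_\xi$ is Borel. Stokes' theorem on the leaves gives $\int_X\phi_\xi\beta_\xi\wedge d\alpha=0$ for every smooth $1$-form $\alpha$ on $X$. Pairing $\phi_\xi\beta_\xi$ with closed $2$-forms therefore defines a class
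\[
\Theta(\xi)\in H^2(X;\R)^*\cong H^1(X,\partial X;\R),\qquad |\Theta(\xi)|\leq C\int_X\phi_\xi|\beta_\xi|.
\]

\emph{Step 3: $\Theta$ is continuous.} Let $\xi_j\to\xi$. By dominated convergence, it is enough to prove $\phi_{\xi_j}(x)\to\phi_\xi(x)$ for a.e.\ $x$ with $\beta_\xi(x)\neq0$. For $x\in O_\xi$ this holds, because the sphere through $x$ persists and varies smoothly.

Let $x\notin O_\xi$. Choose a lift $\tilde x$ to the universal cover $\widetilde X$, and a primitive $\tilde f$ of $\beta_\xi$ on $\widetilde X$. After discarding a null set of points $x$, we may assume that $\tilde f(\tilde x)$ is a regular value and is not one of the countably many boundary values of $\tilde f$. The component $\Sigma$ of this level set through $\tilde x$ is then properly embedded and has no boundary.

Suppose that $\phi_{\xi_j}(x)>0$ for infinitely many $j$. Each compact connected piece of $\Sigma$ containing $\tilde x$ is a smooth limit of pieces of the lifted spheres through $\tilde x$. Hence $|\Sigma|\leq2A$ and $\int_\Sigma H^2\leq12\pi$. Since $X$ is compact, Simon's monotonicity formula \cite{Sim93} provides $r,c>0$ with
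\[
\int_{\Sigma\cap B_r(y)}(1+H^2)\geq c\qquad\text{for all }y\in\Sigma.
\]
It follows that $\Sigma$ is bounded, hence compact. The lifted spheres are then eventually graphs over $\Sigma$, so $\Sigma$ is a sphere. The leaf through $x$ is orientable and covered by $\Sigma$, so it is a sphere as well. This contradicts $x\notin O_\xi$.

\emph{Step 4: the degree argument.} Let $u_0$ be smooth, equal to $0$ near $\partial_-$ and to $T$ near $\partial_+$, and put $\xi_0=[du_0]$. Suppose that
\begin{align}\label{eq:fixed}
\xi+s'\Theta(\xi)=\xi_0\qquad\text{for some }s'\in[0,s],
\end{align}
and set $m=1+s'\phi_\xi$. The bounded form $m\beta_\xi-du_0$ annihilates all closed $2$-forms. By the Hodge decomposition it equals $dv$ for some $v\in W^{1,2}_0(X)$. Thus $(\beta_\xi,u_0+v)$ is a solution, and Lemma \ref{lem-basic} gives
\[
|\xi-\xi_0|\leq C\int_X(m-1)q=C\int_0^T\sum_{S\subset N_t}\frac{m(S)-1}{m(S)}|S|\,dt\leq2CnAT.
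\]
This bound is independent of $s'$. The map $\xi\mapsto\xi+s\Theta(\xi)-\xi_0$ therefore has degree one on a large ball, and (\ref{eq:fixed}) is solvable with $s'=s$.
\end{proof}

\subsection{Filling spheres and tori}

\begin{lem}\label{lem-fill}
There is a universal $\epsilon_0\in(0,1)$ with the following property. Let $(U^3,g)$ be complete, connected, orientable and noncompact, with $R\geq0$ and nonempty compact boundary $N$. Suppose that each component $S$ of $N$ is a sphere with $\int_SH^2<16\pi$ or a torus with $\int_SH^2<\epsilon_0$. Then balls and solid tori can be attached along $N$ so that the result $\widehat U$ has a complete metric with $R>0$, conformal to $g$ outside a compact set.
\end{lem}

\begin{proof}
\emph{Step 1: models.} For a compact Riemannian $3$-manifold $V$ with outward mean curvature $H_V$, let
\[
Q_V(\psi)=\int_V\big(8|\nabla\psi|^2+R_V\psi^2\big)+2\int_{\partial V}H_V\psi^2 .
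\]
The inequality
\begin{align}\label{eq:trace}
Q_V(\psi)\geq2\sqrt{\eta}\,\|\psi\|^2_{L^4(\partial V)}\qquad\text{for all }\psi
\end{align}
is conformally invariant. By Escobar's sharp trace inequality \cite{Esc88}, it holds on the unit ball with $\eta=16\pi$.

Every Riemannian $2$-torus is conformal to a flat torus whose shortest closed geodesic has length $2\pi$. That flat torus bounds the quotient $V$ of $\overline B^2\times\R$ by a screw motion with translation length at least $\sqrt3\pi$. Cut $V$ into cylinders $\overline B^2\times I$ with $1\leq|I|\leq2$. The trace and Poincar\'e inequalities give
\[
\|\psi\|_{L^4(S^1\times I)}^2\leq C\Big(\int_{\overline B^2\times I}|\nabla\psi|^2+\int_{S^1\times I}\psi^2\Big)
\]
with a universal $C$. Summing, and using $R_V=0$, $H_V=1$ and the subadditivity of the square root, we get (\ref{eq:trace}) with a universal $\eta=\epsilon_0\in(0,1)$.

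\emph{Step 2: gluing.} For each component $S$ of $N$, change the metric of its model $V$ conformally so that $\partial V$ is isometric to $S$, and glue. Let $W$ be the union of the fillings. Let $\nu$ point from $W$ into $U$, and compute $H$ with respect to $\nu$. H\"older's inequality and (\ref{eq:trace}) give
\[
Q_V(\psi)-2\int_SH\psi^2\geq\big(1-\eta^{-1/2}\|H\|_{L^2(S)}\big)Q_V(\psi)\geq c\|\psi\|^2_{W^{1,2}(V)}.
\]
By connectedness and the Poincar\'e inequality, the form
\[
Q(\psi)=Q_W(\psi)-2\int_NH\psi^2+8\int_U|\nabla\psi|^2
\]
controls the $W^{1,2}$ norm on each compact subset of $\widehat U$. Choose a smooth $f>0$ on $\widehat U$ that decays so fast that $|\int fv|\leq CQ(v)^{1/2}$ for all compactly supported $v$.

\emph{Step 3: the conformal factor.} Exhaust $\widehat U$ by compact smooth domains $D_j$ containing $W$ in their interiors. By coercivity of $Q$, there is a unique solution $\psi_j$ on $D_j$, equal to $1$ on $\partial D_j$, of
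\begin{align}\label{eq:transmission}
\begin{split}
-8\Delta\psi+R_W\psi=f\ \text{ in }W,\qquad -8\Delta\psi&=f\ \text{ in }U,\\
8\big(\partial_\nu\psi|_W-\partial_\nu\psi|_U\big)+2(H_W-H)\psi&=1\ \text{ on }N.
\end{split}
\end{align}
Testing with the negative part of $\psi_j$ gives $\psi_j\geq0$. Testing with $\psi_j-1$ gives $Q(\psi_j-1)\leq CQ(\psi_j-1)^{1/2}$.

By elliptic regularity for transmission problems \cite[Chapter 3]{LU68}, a subsequence converges locally uniformly to a solution $\psi\geq0$ of (\ref{eq:transmission}), which is continuous and is smooth up to $N$ from each side. The equations rule out a zero minimum, both off $N$ and on $N$, so $\psi>0$. Since each $\psi_j$ is superharmonic in $U$, we also have $\psi\geq\min(1,\min_N\psi)>0$ on $U$.

Multiply the glued metric by $\psi^4$. The new metric is complete. Its scalar curvature is $\psi^{-5}f>0$ on $W$ and $\psi^{-5}(f+R\psi)>0$ on $U$. The mean curvature of $N$ computed from $W$ exceeds the one computed from $U$ by $\frac12\psi^{-3}>0$. Such a corner can be smoothed in a small neighborhood of $N$ while keeping $R>0$ \cite[Theorem 5]{BMN11}.
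\end{proof}

\section{Monotonicity formulas and the proofs of the theorems}\label{section-monotone}

In the next two lemmas, $(\beta,u)$ is a solution from Lemma \ref{lem-exist1} or Lemma \ref{lem-exist0}. We begin with the counterpart of (\ref{eq:A}).

\begin{lem}\label{lem-area}
We have
\[
\int_Xwq\leq\frac{e^{2T}}{L^2}\int_{\partial_-}a+O(\tau).
\]
\end{lem}

\begin{proof}
By \ref{eq:pde} and $m\geq1$,
\[
\diver\big(e^{-2u}wa\nu\big)\leq e^{-2u}a\big(w(\Psi-2q)+|\nabla w|\big).
\]
Where $q\geq\tau^2$ we have $\Psi\leq q-h$, so by (\ref{eq:h}) the right side is at most $-e^{-2u}awq$. Elsewhere it is $O(\tau)$. The outward flux through $\partial_+$ is nonnegative, and $w=L^{-2}$ on $\partial_-$. Hence
\[
e^{-2T}\int_Xawq\leq L^{-2}\int_{\partial_-}a+O(\tau).
\]
The claim follows because $a\geq1$ for $q\geq\tau$.
\end{proof}

The counterpart of (\ref{eq:B}) is the following.

\begin{lem}\label{lem-mono}
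With $c_0=\frac12$ and $c_1=\frac18$,
\begin{align}\label{eq:mono}
\begin{split}
\int_0^T\sum_{S\subset N_t}\frac1{m(S)}&\Big(c_\lambda\int_SH^2-2\pi\chi(S)\Big)dt\\
&\leq\int_{\partial_-}q\big(H-\tfrac\lambda2q\big)+\frac{2e^{2T}}{L^2}\int_{\partial_-}a+O(\tau).
\end{split}
\end{align}
\end{lem}

\begin{proof}
Let $\nabla^N$, $\Delta_N$, $\II$ and $K$ be the gradient, Laplacian, second fundamental form and Gauss curvature of the leaves. On $\{q>0\}$ set
\[
Y=\nabla^Nq-q(H-\omega)\nu .
\]
We use three identities. They come from $\nabla_\nu\nu=\nabla^N\log q$, from the variation of $H$ under the normal speed $1/q$, and from the Gauss equation:
\begin{align*}
\diver\nabla^Nq&=\Delta_Nq-q^{-1}|\nabla^Nq|^2,\\
q\,\partial_\nu H&=\Delta_Nq-2q^{-1}|\nabla^Nq|^2-q\big(|\II|^2+\Ric(\nu,\nu)\big),\\
|\II|^2+\Ric(\nu,\nu)&=\tfrac12\big(R+|\mathring{\II}|^2\big)+\tfrac34H^2-K.
\end{align*}
Since $\Psi=\partial_q(q\omega)$, they give
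\begin{align*}
\frac{\diver Y}{q}={}&|\nabla^N\log q|^2+\tfrac12\big(R+|\mathring{\II}|^2\big)-K-\tfrac14H^2\\
&+H\omega+\langle\nabla_x\omega,\nu\rangle-(H-\Psi)\,\partial_\nu\log q .
\end{align*}
Equation \ref{eq:pde} says that $\partial_\nu\log q=-\frac{a}{qa'}(H-\Psi)$, and $\frac a{qa'}\geq1$. Therefore
\[
\frac{\diver Y}q\geq\mathcal D-K,\qquad
\mathcal D:=(H-\Psi)^2-\tfrac14H^2+H\omega-|\nabla_x\omega| .
\]
If $q\leq\tau^2$, then $\mathcal D\geq\frac12H^2-O(1)$. If $q\geq\tau^2$ and $\lambda=0$, then
\[
\mathcal D=\tfrac12H^2+\big(\tfrac12H+h\big)^2-|\nabla h|\geq\tfrac12H^2-2w .
\]
If $q\geq\tau^2$ and $\lambda=1$, put $y=H+h-q$. Then
\begin{align*}
\mathcal D&=y^2-\tfrac12Hy+\tfrac14H^2-\tfrac12Hh-|\nabla h|\\
&=\big(y-\tfrac14H\big)^2+\big(h-\tfrac14H\big)^2+\tfrac18H^2-h^2-|\nabla h|\geq\tfrac18H^2-2w .
\end{align*}
In all cases,
\begin{align}\label{eq:pointwise}
\diver Y\geq q\big(c_\lambda H^2-K-2w\big)-O(\tau).
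\end{align}

We next integrate across the zeros of $q$. On $\{0<q<\tau^2/2\}$ the local primitives are harmonic. There $Y=\nabla q$, and Bochner's formula gives $\diver Y\geq-|\Ric|q$. So $\diver Y$ is bounded below on $\{q>0\}$. For small $\varepsilon>0$, the cutoff $\zeta_\varepsilon=\zeta(q/\varepsilon)$ satisfies
\[
\diver(\zeta_\varepsilon Y)=\zeta_\varepsilon\diver Y+\varepsilon^{-1}\zeta'(q/\varepsilon)|\nabla q|^2\geq\zeta_\varepsilon\diver Y.
\]
Integrate and let $\varepsilon\to0$. By Fatou's lemma and Lemma \ref{lem-basic}(i), $\diver Y$ is integrable on $\{q>0\}$ and
\[
\int_{\{q>0\}}\diver Y\leq\int_{\partial_-}q(H-\omega)-\int_{\partial_+}q(H-\omega).
\]
On $\partial X$ we have $q(H-\omega)=q(H+h-\frac\lambda2q)+O(\tau)$. On $\partial_-$, $h=0$. On $\partial_+$, $H+h\geq\Lambda\geq\lambda q$ by Lemmas \ref{lem-h} and \ref{lem-exist1}. Thus
\[
\int_{\{q>0\}}\diver Y\leq\int_{\partial_-}q\big(H-\tfrac\lambda2q\big)+O(\tau).
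\]
Apply (\ref{eq:coarea}) to $G=q^{-1}\diver Y$, and use (\ref{eq:pointwise}) and the Gauss--Bonnet theorem on each component. Lemma \ref{lem-area} then gives (\ref{eq:mono}).
\end{proof}

Now let $(M,g)$ satisfy (\ref{eq:hyp}). Choose a compact connected smooth domain $D$, as large as we wish, such that $R\geq0$ outside $D$ and $M\setminus D$ has no bounded component. The finitely many components $E$ of $\overline{M\setminus D}$ are as in Section \ref{subsection-weight}, and we treat each one separately.

\begin{proof}[Proof of Theorem \ref{thm-tori}]
An increasing union of open balls is $\R^3$ \cite{Bro61}, so we may assume that $D$ lies in no ball. Fix $\epsilon\in(0,1)$, and use Lemma \ref{lem-exist1} with $\delta=1$. The right side of (\ref{eq:mono}) is at most
\[
\frac12\int_{\partial_-}H^2+\frac{2e^{2T}}{L^2}(1+\Lambda_-)|\partial_-|+O(\tau).
\]
Choose $T$ large, then $L$ large, and then $\tau$ small, so that this is less than $\epsilon T/8$. Some $t$ as in Lemma \ref{lem-basic}(ii) then satisfies
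\begin{align}\label{eq:goodlevel}
\int_{N_t}H^2-16\pi\chi(N_t)<\epsilon .
\end{align}

Suppose that a component of $N_t$ is a sphere. It bounds a ball in $M$. This ball contains neither $D$ nor a component of $E\setminus X$, so it lies in $X$, contrary to Lemma \ref{lem-basic}(ii). Hence every component has $\chi\leq0$, and (\ref{eq:goodlevel}) shows that $N_t$ consists of tori with $\int_{N_t}H^2<\epsilon$. Add $\{u\leq t\}$ to $D$ for each $E$. Since $D$ and $\epsilon$ are arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cap}]
Fix $E$, and put $\epsilon=\epsilon_0/20$.

\emph{Step 1: a conformal metric of small capacity.} Take a compact exhaustion $E_j$ of $E$. Let $G_j$ be harmonic on $E_j$, equal to $1$ on $\partial_-$ and to $0$ on the rest of $\partial E_j$. Then $G_j$ increases to a harmonic function $G\leq1$, smoothly on compact sets. For $\kappa\in(0,1)$, put
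\[
\psi=\kappa+(1-\kappa)G,\qquad g_\kappa=\psi^4g.
\]
The metric $g_\kappa$ is complete and has $R\geq0$. Its boundary satisfies $|H|\leq H_0$ with $H_0$ independent of $\kappa$. The function $G_j/\psi$ takes values in $[0,1]$ and is $g_\kappa$-harmonic on $E_j$. Its $g_\kappa$-energy equals its flux, which is
\[
\int_{\partial_-}\big((1-\kappa)\partial_\nu G-\partial_\nu G_j\big)\longrightarrow\kappa\int_{\partial_-}|\partial_\nu G|\qquad(j\to\infty).
\]
Choose $\kappa$ small and $j$ large so that $\varphi=G_j/\psi$, extended by zero, has $g_\kappa$-energy $\mathfrak e$ with $5H_0\mathfrak e<\epsilon$. From now on we use the metric $g_\kappa$ on $E$.

\emph{Step 2: the inner flux.} Use Lemma \ref{lem-exist0} with $T=1$, and with $L$ so large that $h=0$ on the support of $\varphi$. There $\diver(a\nu)=0$. Put $I=2\int\varphi a|\nabla\varphi|$. Testing with $\varphi^2$ and with $u\varphi^2$ gives
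\[
\int_{\partial_-}a\leq I,\qquad \delta\int\varphi^2q^2\leq\int\varphi^2amq\leq I .
\]
Since $a\leq\delta q+1$, we get $I\leq2\sqrt{\delta\mathfrak eI}+2\int|\nabla\varphi|$, and so $I\leq4\delta\mathfrak e+4\int|\nabla\varphi|$. Fix $\delta$ with $4\int|\nabla\varphi|\leq\delta\mathfrak e$. Then
\[
\delta\int_{\partial_-}q\leq\int_{\partial_-}a\leq5\delta\mathfrak e .
\]
The right side of (\ref{eq:mono}) is now at most $5H_0\mathfrak e+10e^2\delta\mathfrak eL^{-2}+O(\tau)$. Fix $L$, then $X$ and $h$, and then $\tau$, so that it is less than $3\epsilon$. By Lemma \ref{lem-area} we also have $\int_Xq\leq C_1$. None of these choices, nor $C_1$, depends on $A$ or $s$.

\emph{Step 3: a level with only fillable components.} A component $S$ contributes negatively to the left side of (\ref{eq:mono}) only if it is a sphere with $\int_SH^2<8\pi$, and its contribution is at least $-4\pi/m(S)$. If such a sphere has $|S|\leq A$, then $m(S)=1+s$. These spheres therefore contribute at least $-4\pi n/(1+s)$ in total. For the larger ones, (\ref{eq:coarea}) gives
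\[
\int_0^1\sum_{S\subset N_t,\ |S|>A}\frac{dt}{m(S)}\leq\frac1A\int_Xq\leq\frac{C_1}A .
\]
Choose $s$ and $A$ so large that the total negative contribution is at least $-2\epsilon$.

Call a component \emph{good} if it is a sphere with $\int_SH^2<12\pi$ or a torus with $\int_SH^2<\epsilon_0$. Every other component has $m(S)=1$ and contributes at least $\epsilon_0/2$. So the set of $t\in(0,1)$ for which some component of $N_t$ is not good has measure at most $10\epsilon/\epsilon_0=\frac12$. Pick $t$ as in Lemma \ref{lem-basic}(ii) outside this set.

Add $\{u\leq t\}$ to $D$ for each $E$. Let $\Omega$ be the component containing $D$, together with the bounded components of its complement. Each component $U$ of $\overline{M\setminus\Omega}$ lies in some $E$, and all its boundary components are good for the metric $g_\kappa$ on that $E$. Lemma \ref{lem-fill} applied to $(U,g_\kappa)$ completes the proof.
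\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Clearly (ii) implies (i).

Assume (i), and take $\Omega$ from Theorem \ref{thm-cap}. By Theorem \ref{thm-class}, each of the finitely many manifolds $\widehat U$ is a connected sum of standard manifolds. Only finitely many summands and gluing spheres meet the compact set $W=\overline{\widehat U\setminus U}$. Let $\mathcal S_U$ be the family of gluing spheres disjoint from $W$.

Cut $\widehat U$ along $\mathcal S_U$ and cap off with balls. The pieces that miss $W$ are standard. There are finitely many other pieces, and each is a connected sum of standard manifolds along a finite graph. Outside a compact set, their union consists of finitely many copies of $S^2\times[0,\infty)$ and $T^2\times[0,\infty)$.

The spheres of $\mathcal S=\bigcup_U\mathcal S_U$ lie in $M\setminus\Omega$ and form a locally finite family in $M$. Cut $M$ along $\mathcal S$ and cap off. We obtain the same standard pieces as before, and one further piece $M_0\supset\Omega$. Outside a compact set, $M_0$ agrees with the disjoint union of the pieces that met the sets $W$. So $M_0$ is the interior of a compact manifold whose boundary components are spheres or tori. This proves (iii).

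Finally, assume (iii). Every standard manifold has a complete metric with $R>0$; on $S^1\times\R^2$, take the product of a circle and a paraboloid. Using the ends of these metrics, we give the remaining summand a complete metric with $R>0$ outside a compact set. Finitely many attaching balls meet that set, and we make those connected sums in any way. For all the others we use the Gromov--Lawson construction \cite{GL80}, with necks of length at least one, in balls so small that their diameters have finite sum in each summand. The resulting metric has $R>0$ outside a compact set.

A divergent curve either crosses infinitely many necks, or eventually stays in one summand and its adjacent necks. In the second case, completeness of that summand and the bound on the diameters show that the curve has infinite length outside the attaching balls. So the metric is complete, which proves (ii).
\end{proof}

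\begin{proof}[Proof of Corollary \ref{cor-tame}]
The listed manifolds satisfy (iii) of Theorem \ref{thm-main}. Conversely, suppose that $M$ is irreducible, satisfies (\ref{eq:hyp}), and is not $\R^3$. In the preceding proof, choose $\Omega$ so that it lies in no ball. Every sphere in $M\setminus\Omega$ then bounds a ball disjoint from $\Omega$. Hence $M$ is diffeomorphic to $M_0$, and it has no end of the form $S^2\times[0,\infty)$.
\end{proof}

\end{document}
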